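\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\kk}{\mathsf k}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Scattering and high Mach number limit for ion dynamics]{Scattering without spatial decay and the sharp high Mach number limit for the 3D Euler--Poisson equations of ion dynamics}
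\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider irrotational solutions of the ionic Euler--Poisson equations in $\R^3$ with pressure of strength $\eps\in[0,1]$. For $\eps=0$ we prove global existence and scattering for all small data in $H^s\times H^{s+1}$, $s>5/2$, with no condition on spatial decay or low frequencies. The exponent $5/2$ is sharp: the equilibrium is unstable in this space for $3/2<s<5/2$. For small data in an unweighted Sobolev space of higher order we prove scattering uniformly in $\eps$, and convergence of the profiles as $\eps\to0$ uniformly in time. For sufficiently integrable data the rate of convergence is $O(\eps)$, which is optimal.

The proofs use normal forms, endpoint Strichartz estimates and, to reach $5/2$, an interaction Morawetz functional that follows the oscillation of the ions.
\end{abstract}

\maketitle

\section{Introduction}

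An ion fluid surrounded by electrons in Boltzmann equilibrium is described by
\begin{equation}\label{IEP}\tag{iEP}
\left\{\begin{array}{l}
\partial_tn+\dv(nu)=0,\\[1mm]
n(\partial_tu+u\cdot\nabla u)=-\eps\nabla\mathfrak p(n)-n\nabla\phi,\\[1mm]
\Delta\phi=e^\phi-n .
\end{array}\right.
\end{equation}
The density $n$, velocity $u$ and potential $\phi$ are functions on $[0,\infty)\times\R^3$, and $\eps\in[0,1]$ is the inverse square of the Mach number. The pressure law $\mathfrak p$ is any smooth function with $\mathfrak p'(1)=1$. We study the Cauchy problem near $(n,u)=(1,0)$. All velocity fields in this paper are irrotational.

\subsection{Literature review}
Small smooth irrotational solutions of the compressible Euler equations may break down \cite{Sid}. Guo \cite{G} showed that an electric field prevents this for the electron fluid, and Guo and Pausader \cite{GP} did so for \eqref{IEP} with $\eps=1$. The case $\eps=0$ was treated recently and independently by Song \cite{Song} and by Ertzbischoff, Jurja and Widmayer \cite{EJW}. Song also obtained bounds uniform in $\eps$ and convergence of the profiles as $\eps\to0$, and asked for the exact rate. These three papers on ions close their energy estimates through time-integrable pointwise decay. They therefore require high regularity and localized data: smallness in $\dot H^{-1}$ together with an $L^p$ norm with $p<6/5$ \cite{GP,Song}, or with a weighted $L^2$ norm \cite{EJW}.

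For other equations there are results without localization. Quadratic Klein--Gordon equations were treated by Schottdorf \cite{Sch} in the semilinear case and by Hou and Yin \cite{HY} in the quasilinear case. Zheng \cite{Z} combined quartic energy estimates with Strichartz estimates for water waves. Ifrim and Tataru \cite{IT}, and Ifrim, Pineau and Tataru \cite{IPT}, treated cubic quasilinear Schr\"odinger flows by corrected density--flux identities and interaction Morawetz estimates, which go back to \cite{CKSTT,PV}.

\subsection{Main results}
Let $\Lambda=\sqrt{-\Delta}$ and $G=(1-\Delta)^{-1}$. Set
\[
U_\eps=(\eps+G)^{1/2},\qquad H_\eps=\Lambda U_\eps,\qquad
z^\eps=n-1-iH_\eps^{-1}\dv u,\qquad f^\eps=e^{itH_\eps}z^\eps .
\]
The function $z^\eps$ determines $(n,u)$, and $\|z^\eps\|_{H^s}\sim\|(n-1,U_\eps^{-1}u)\|_{H^s}$. For $\eps=0$ this is the norm of $(n-1,u)$ in $H^s\times H^{s+1}$. We say that the solution \emph{scatters in $H^s$} if the profile $f^\eps(t)$ converges in $H^s$ as $t\to\infty$.

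The first result locates the threshold of stability for the pressureless system.

\begin{thm}\label{thm1}
Let $\eps=0$.

{\rm(i)} For each $s>5/2$ there is $\delta_s>0$ with the following property. If $\|z_0\|_{H^s}\le\delta_s$, then \eqref{IEP} has a unique solution $z\in C([0,\infty);H^s)$. It satisfies $\sup_t\|z(t)\|_{H^s}\le C_s\|z_0\|_{H^s}$ and scatters in $H^s$.

{\rm(ii)} Let $3/2<s<5/2$ and $\eta>0$. There is a smooth radial solution on some interval $[0,T]$ with $\|z(0)\|_{H^s}\le\eta$ and $\|z(T)\|_{H^s}\ge1/\eta$.
\end{thm}

The second result covers all Mach numbers at once.

\begin{thm}\label{thm2}
There is an absolute constant $N_0$ such that for each $N\ge N_0$ there are $\delta_N,C_N>0$ with the following property. If $\eps\in[0,1]$ and $\|z^\eps_0\|_{H^N}\le\delta_N$, then \eqref{IEP} has a unique solution $z^\eps\in C([0,\infty);H^N)$. It satisfies $\sup_t\|z^\eps(t)\|_{H^N}\le C_N\|z^\eps_0\|_{H^N}$ and scatters in $H^N$.
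\end{thm}

The third result concerns the limit $\eps\to0$.

\begin{thm}\label{thm3}
Let $z^\eps$, $\eps\in[0,1]$, be solutions as in Theorem \ref{thm2}.

{\rm(i)} If $z_0^\eps\to z_0^0$ in $L^2$, then $\sup_{t\ge0}\|f^\eps(t)-f^0(t)\|_{H^k}\to0$ for every $k<N$. If the data converge in $H^N$, this also holds for $k=N$.

{\rm(ii)} Let $k\ge0$ be an integer and $1\le p_*<8/7$. If $N$ is large enough, and $z_0^\eps,z_0^0$ are small enough in $H^N\cap L^{p_*}$, both independently of $\eps$, then
\[
\sup_{t\ge0}\|f^\eps(t)-f^0(t)\|_{H^k}\le C\big(\eps+\|z_0^\eps-z_0^0\|_{H^k}\big).
\]

{\rm(iii)} Suppose that $z_0^\eps=z_0^0$ for all $\eps$ and that $\dv\big((n^0_0-1)(1-\Delta)u^0_0\big)\not\equiv0$. Then
$\liminf_{\eps\to0}\eps^{-1}\sup_t\|f^\eps(t)-f^0(t)\|_{L^2}>0$.
\end{thm}

\begin{rem}\leavevmode
\begin{itemize}
\item Theorems \ref{thm1}(i), \ref{thm2} and \ref{thm3}(i) remove all localization and negative Sobolev hypotheses from the existence, scattering and convergence results of \cite{GP,Song,EJW}. At this generality even linear solutions have no pointwise rate of decay.
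\item Parts (ii) and (iii) of Theorem \ref{thm3} answer the question on the rate in \cite[Remark 1.1]{Song}, for data in $L^{p_*}$.
\item We do not decide the endpoint $s=5/2$, and we do not determine the least possible $N_0$ in Theorem \ref{thm2}. Theorem \ref{thm1}(ii) asserts growth of the norm, not blow-up.
\end{itemize}
\end{rem}

\subsection{Sketch of proof}
Without localization, $\|z(t)\|_{L^\infty}$ is at best square integrable in time. We therefore need a normal form \cite{Sh} in the energy estimate as well as in the dispersive estimate. The normal form is singular at low frequencies. We balance it against the original quadratic term on the time scale of the oscillation, which is an elementary version of the modulation gain used in \cite{HHK}. This gives global Strichartz estimates with a loss of derivatives, and a quartic energy estimate then gives Theorem \ref{thm2}.

For $\eps=0$ a wave of frequency $\la\gg1$ has speed $\la^{-3}$, far below the speed of the fluid. Our Strichartz estimates then lose too much to reach $s>5/2$. We use bilinear $L^2$ estimates instead, following the scheme of \cite{IT,IPT}. The new point is to subtract the oscillating part of the ion displacement inside the Morawetz weight. The remaining drift is quadratic, and the other errors are just within reach of the lossy Strichartz estimates. The instability for $s<5/2$ comes from Dawson's observation \cite{D} that spherical cold plasma oscillations are not isochronous.

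Differentiating the profile in $\eps$ produces a factor $t\,\partial_\eps\Phi$, where $\Phi$ is the quadratic phase. The quotient $\partial_\eps\Phi/\Phi$ is not singular, so another normal form moves the factor $t$ onto cubic terms. This gives the rate $\eps$.

Section 2 contains the estimates common to all proofs. Sections 3, 4 and 5 prove the three theorems. The Appendix collects standard tools.

\section{Preliminary}

We usually omit the index $\eps$. Constants never depend on $\eps$. The letters $\la,\mu,\nu$ denote dyadic numbers, and $\un\la=\min(\la,1)$. We write $g_\la=\Delta_\la g$ for the Littlewood--Paley pieces, with spectrum in $\la/2\le|\xi|\le2\la$. Also $g^+=g$, $g^-=\bar g$, $L^qL^p=L^q_tL^p_x$ and $D_t=\partial_t+u\cdot\nabla$.

A symbol in variables $|\xi_j|\sim\nu_j$ has \emph{size} $A$ if its derivatives in the variables $\xi_j/\nu_j$, up to a large fixed order, are $O(A)$. A bilinear symbol involves three frequencies $\xi_1$, $\xi_2$ and $\xi=\xi_1+\xi_2$. We take the smallest of them and one other as independent variables. By expansion in Fourier series, a bilinear operator of size one is an absolutely convergent combination of operators
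\begin{equation}\label{elem}
(g_1,g_2)\mapsto P_0(P_1g_1\cdot P_2g_2),
\end{equation}
where the $P_j$ are multipliers of size one at the three frequencies.

\subsection{Reformulation of (iEP)}
Write $z=a+ib$, so that $a=n-1$ and $u=\nabla\Lambda^{-1}Ub$. Define $\mathfrak h$ by $\mathfrak h(0)=0$ and $\mathfrak h'(a)=\mathfrak p'(1+a)/(1+a)$. Put
\[
r=e^\phi-1-\phi=\tfrac12(Ga)^2+r_3 .
\]
Then $\phi=G(a-r)$, and \eqref{IEP} becomes
\begin{equation}\label{eqz}
(\partial_t+iH)z=\cN(z):=-\dv(au)-iU^{-1}\Lambda\big(\tfrac12|u|^2+\eps(\mathfrak h(a)-a)-Gr\big).
\end{equation}
Let $\cN_3$ be the part of order at least three. For $\eps=0$ it equals $iHr_3$. The quadratic part is a sum of pieces $Q(z_{\nu_1}^{\iota_1},z_{\nu_2}^{\iota_2})$ with $\iota_j=\pm$, $\nu_1\le\nu_2$ and output frequency $\la\lesssim\nu_2$. Since $U$ is decreasing, the symbol $\mathfrak q$ of such a piece has
\begin{equation}\label{qsize}
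\text{size }\la\quad\text{for }\eps\in[0,1],\qquad\quad\text{size }\la\br{\nu_1}^{-1}\quad\text{for }\eps=0 .
\end{equation}
Its phase is $\Phi=H(\xi)-\iota_1H(\xi_1)-\iota_2H(\xi_2)$.

At high frequencies we use a second form of the equation. Let
\[
c=\int_1^n\sqrt{\mathfrak p'(y)}\,\frac{dy}y,\qquad\sigma=\sqrt{\mathfrak p'(n)}-1,\qquad w=c+ib,\qquad E=H+\eps H^{-1}\Delta=\Lambda U^{-1}G .
\]
Then $D_tc=(1+\sigma)Hb$. The divergence of the momentum equation gives
\begin{equation}\label{eqw}
\begin{split}
(\partial_t+iH)w={}&-u\cdot\nabla c-iH^{-1}(u\cdot\nabla Hb)+\sigma Hb+i\eps H^{-1}\dv(\sigma\nabla c)\\
&+iH^{-1}|\nabla u|^2-iE(a-c-r).
\end{split}
\end{equation}
The multiplier $E$ has size one. When $\eps=0$ we have $E=H$, and \eqref{eqw} also holds with $c=\sigma=a$ and $w=z$.

\subsection{Dispersive estimates}
Estimates of the following kind appear in \cite{GP,Song,EJW}.

\begin{lem}\label{disp}
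We have
\[
\|e^{-itH}g_\la\|_{L^\infty}\lesssim\|g_\la\|_{L^1}\times
\begin{cases}
\min(\la^2|t|^{-1},\la^{1/2}|t|^{-3/2}),&\la\le1/2,\\
\la^6|t|^{-3/2},&\la\ge1,\ \eps=0,\\
\la^7|t|^{-4/3},&\la\ge1,\ \eps\in[0,1].
\end{cases}
\]
\end{lem}

\begin{proof}
With $\rho=|\xi|$ and $y=1+\rho^2$,
\[
H'=\frac{1+\eps y^2}{y^{3/2}(1+\eps y)^{1/2}}\ge\br\rho^{-3},\qquad
H''=\frac{\rho\,\Pi(\rho)}{y^{5/2}(1+\eps y)^{3/2}},\qquad\Pi=\eps y(y-4)-3 .
\]
Also $|H^{(j+1)}|\lesssim\rho^{-j}H'$. The kernel is a multiple of $|x|^{-1}\int e^{-itH}\sin(\rho|x|)\varphi(\rho/\la)\rho\,d\rho$, with $\varphi$ a smooth cutoff supported in $[1/3,3]$. If $|x|\ll|t|H'(\la)$, integration by parts bounds it by $\la^3\br{t\la H'(\la)}^{-2}$, which suffices. Otherwise it is bounded by a constant times
\[
\frac{\la}{|t|H'(\la)}\ \sup_{J\subset[\la/3,3\la]}\Big|\int_Je^{i(\pm\rho|x|-tH)}d\rho\Big| ,
\]
where $J$ ranges over intervals. In the first two cases $|H''|\sim\la$ and $|H''|\sim\la^{-4}$ respectively. The trivial bound and van der Corput's lemma give the claims.

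In the third case, $|\Pi|\le1$ implies $y>4$ and $\rho\Pi'\ge3\eps y(y-4)\ge6$. Hence $J$ splits into boundedly many intervals on each of which $|H''|\gtrsim\la^{-7}$ or $|H'''|\gtrsim\la^{-8}$. The integral is then $O(\la^{8/3}|t|^{-1/3})$.
\end{proof}

We use the theorem of Keel and Tao \cite[Theorem 10.1]{KT} in the following form. A decay bound $D|t|^{-\varsigma}$ as in Lemma \ref{disp} implies
\[
\|e^{-itH}g_\la\|_{L^qL^{p,2}}\lesssim D^{\frac12-\frac1p}\|g_\la\|_{L^2}\qquad\text{if }q\ge2,\quad2<p<\infty,\quad\tfrac1q+\tfrac\varsigma p=\tfrac\varsigma2 .
\]
Here $L^{p,2}\subset L^p$ is the Lorentz space. Fix $0<\kappa\le1/100$. We work in two settings:
\begin{align*}
\text{(I)}&\quad\eps=0,&s_0&=\tfrac52+10\kappa,&s_1&=s_0-1-\kappa;\\
\text{(II)}&\quad\eps\in[0,1],&s_0&=N_0,&s_1&=N_0/2 .
\end{align*}
Let $\theta=\kappa/(6s_0+6)$ and $1/q=1/2-\theta$. Define
\[
\|g\|_{S_\la}=\begin{cases}
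\la^{-1/6}\|g\|_{L^2L^6}+\la^{2\theta-1}\|g\|_{L^qL^{1/\theta}},&\la\le1/2,\\
\la^{-2}\|g\|_{L^2L^{6,2}},&\la\ge1\text{ in (I)},\\
\la^{-3}\|g\|_{L^2L^8},&\la\ge1\text{ in (II)},
\end{cases}
\]
and $\|g\|_S=\sup_\la\br\la^{s_1}\|g_\la\|_{S_\la}$. Then $\|e^{-itH}g_\la\|_{S_\la}\lesssim\|g_\la\|_{L^2}$.

\begin{lem}\label{duh}
Let $Q=(\partial_t+iH)A+R$ on an interval $I$ with left endpoint $t_0$, all three functions having spectrum in $\la/2\le|\xi|\le2\la$. For every $\tau>0$,
\[
\Big\|\int_{t_0}^te^{-i(t-t')H}Q\,dt'\Big\|_{S_\la\cap L^\infty L^2}\lesssim\tau^{-1/2}\|A\|_{L^2L^2}+\tau^{1/2}\|Q\|_{L^2L^2}+\|R\|_{L^1L^2}.
\]
\end{lem}

\begin{proof}
If $|I|\le\tau$, use $\|Q\|_{L^1L^2}\le\tau^{1/2}\|Q\|_{L^2L^2}$. Otherwise split $I$ into consecutive intervals $I_1,I_2,\dots$ with lengths in $[\tau,2\tau]$. Choose $t_j\in I_j$ with $\|A(t_j)\|_{L^2}^2\le\tau^{-1}\int_{I_j}\|A\|_{L^2}^2$. Let a tilde denote application of $e^{itH}$. For $t\in I_j$,
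\[
\int_{t_0}^t\tilde Q=\Big[\int_{t_0}^{t_1}\tilde Q-\tilde A(t_1)+\int_{t_1}^t\tilde R\Big]+\Big[\tilde A(t_j)+\int_{t_j}^t(\tilde Q-\tilde R)\Big].
\]
Apply the linear estimate and Minkowski's inequality to the first bracket on $I$, and to the second on $I_j$. All time exponents are at least $2$, so the latter bounds may be summed in $\ell^2_j$.
\end{proof}

\subsection{Bilinear multiplier theory}
For a piece with frequencies $\la,\nu_1,\nu_2$, let $\mu$ be the smallest and $M$ the largest. Put $\tau=(\un\mu\,\un M^2)^{-1}$. Let $\Theta=1$ if $\eps=0$, and $\Theta=\br\mu^C$ otherwise, with $C$ a large absolute constant. Call the piece \emph{elliptic} if $\mu\ll M$ and the two large frequencies enter $\Phi$ with the same sign. The next lemma is related to the multiplier estimates of \cite{GNT,GP}.

\begin{lem}\label{mult}
{\rm(a)} On an elliptic piece, $1/\Phi$ has size $1/H(M)$. On any piece with $M\gtrsim1$ it has size $\Theta\tau$.

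{\rm(b)} Let $B$ have symbol $\mathfrak m/\Phi$, where $\mathfrak m$ has size $A$. If $p_j\in[2,\infty]$ and $\frac1{p_0}+\frac1{p_1}+\frac1{p_2}=1$, then $B:L^{p_1}\times L^{p_2}\to L^{p_0'}$ has norm $O(A\Theta\tau)$. Consequently, for $p\in[2,\infty]$,
\begin{equation}\label{bern}
\|B(g_1,g_2)\|_{L^2}\lesssim A\Theta\tau\mu^{3/p}\min\big(\|g_1\|_{L^p}\|g_2\|_{L^2},\|g_1\|_{L^2}\|g_2\|_{L^p}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\rho_1\le\rho_2\le\rho_3$ be the lengths of the three frequencies. Since $H$ increases and $U=H/\rho$ decreases,
\[
|\Phi|\ge H(\rho_1)+H(\rho_2)-H(\rho_3)\ge\rho_1\big(U(\rho_1)-U(\rho_1+\rho_2)\big)+\big(H(\rho_1+\rho_2)-H(\rho_3)\big).
\]
The first term on the right is at least
\[
\rho_1\frac{\br{\rho_1}^{-2}-\br{\rho_1+\rho_2}^{-2}}{2U(\rho_1)}\gtrsim\frac{\un\mu\,\un M^2}{\br{\sqrt\eps\mu}} .
\]
For $M\lesssim1$ the second is $\gtrsim\rho_1+\rho_2-\rho_3\gtrsim\mu\vartheta^2$, where $\vartheta$ is the angle between the lines spanned by any two of the frequencies.

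On an elliptic piece, $\Phi$ has size $H(M)$ and $|\Phi|\gtrsim H(M)$. On the other pieces, $\Phi$ has size $\mu$ by the mean value theorem. If $\eps=0$ it also has size one. This proves (a). By \eqref{elem} it also proves (b) for the pieces covered by (a), and we may assume $\mathfrak m$ is a cutoff in the remaining case.

Let the piece be non-elliptic with $M\ll1$. Make a Whitney decomposition in the angle $\vartheta$, stopping at $\vartheta\sim M$. In each part the three frequencies lie in a double cone of aperture $O(\vartheta)$ about an axis $\mathbf e$, and $|\Phi|\gtrsim\mu\vartheta^2$. For fixed $\vartheta$ these cones have bounded overlap. If $\vartheta\sim1$, then $1/\Phi$ has size $1/\mu$.

For $\vartheta\ll1$, measure sizes after also rescaling the directions orthogonal to $\mathbf e$ by $\vartheta$. Write $H(\xi)=\sqrt{1+\eps}\,|\mathbf e\cdot\xi|+\tilde H(\xi)$. Then $\tilde H$ has size $|\xi|\vartheta^2$, so its contribution to $\Phi$ has size $\mu\vartheta^2$. On each component of the part, the other contribution is either zero or $\pm2\sqrt{1+\eps}$ times the $\mathbf e$-component of one frequency. In the latter case $|\Phi|\sim\mu$. In both cases $1/\Phi$ has size $(\mu\vartheta^2)^{-1}$, so the kernel of the part has $L^1$ norm $O((\mu\vartheta^2)^{-1})$.

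The smooth projections $g_{\mathbf e}$ of a dyadic piece $g$ onto the cones satisfy $\sum_{\mathbf e}\|g_{\mathbf e}\|_{L^p}^p\lesssim\|g\|_{L^p}^p$ for $p\ge2$, by interpolation between $2$ and $\infty$. H\"older's inequality in $x$ and $\mathbf e$, and summation over dyadic $\vartheta\gtrsim M$, prove (b). Bernstein's inequality at the smallest frequency gives \eqref{bern}.
\end{proof}

\subsection{Strichartz estimates for the nonlinear flow}
Set $m_j(t)=\sum_\nu\br\nu^j\|z_\nu(t)\|_{L^\infty}$. We write $m=m_{-1}$ in setting (I) and $m=m_{N_0/4}$ in setting (II).

\begin{prop}\label{stri}
Let $z$ be a solution on an interval $I$ with left endpoint $t_0$, and let $\|z\|_{L^\infty H^{s_0}}\le\delta$ with $\delta$ small. In both settings,
\begin{equation}\label{S1}
\|z\|_S+\|m\|_{L^2(I)}\lesssim\delta,\qquad\sup_{t\in I}\|f(t)-f(t_0)\|_{L^2}\lesssim\delta\|z\|_S .
\end{equation}
If $I=[t_0,\infty)$, then $z$ scatters in $L^2$. In setting {\rm(II)} we also have $\|z\|_S\lesssim\|e^{-itH}f(t_0)\|_S$.
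\end{prop}

\begin{proof}
Let $X=\|z\|_S$. By Bernstein's inequality $X$ depends continuously on $I$. It is thus enough to assume $\|z\|_{L^\infty H^{s_0}}+X\le\delta$ and to prove $X\lesssim\|z\|_{L^\infty H^{s_0}}+\delta X$, together with the remaining assertions.

\emph{Setting {\rm(I)}.} We have
\begin{equation}\label{zp}
\|z_\nu\|_{L^2L^p}\lesssim X\nu^{\frac12-\frac3p}\un\nu^{\frac16}\br\nu^{\frac12-9\kappa},\qquad6\le p\le\infty .
\end{equation}
In particular $\|m\|_{L^2}\lesssim X$. We claim that
\begin{equation}\label{Nb}
\begin{gathered}
\|\cN_\nu\|_{L^2L^2}\lesssim\delta X\nu\br\nu^{-s_0},\qquad
\|\cN_\nu\|_{L^{q'}L^2}\lesssim\delta X\nu\br\nu^{\kappa-s_0},\\
\|\cN_\nu\|_{L^1L^\infty}\lesssim X^2\nu^2,\qquad
\|\Delta_\nu\cN_3\|_{L^1L^2}\lesssim\delta X^2\nu\br\nu^{-s_0}.
\end{gathered}
\end{equation}
The contributions of $\cN_3$ are covered by the Appendix. For the quadratic part we use \eqref{qsize}. The first bound follows by placing $z_{\nu_1}$ in $L^2L^\infty$. Placing both factors in $L^2L^6$ gives $\|\cN_\nu\|_{L^1L^3}\lesssim X^2\nu\br\nu^{1/2}$, and the factor $\br\nu^{1/2}$ is absent for the pieces with $\nu_1\sim\nu_2$. Bernstein's inequality then gives the third bound, except for the pieces with $\nu_1\ll\nu_2\sim\nu\ge1$. For those we place both factors in $L^2L^\infty$.

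Next, interpolation between $L^1L^4$ and the bound $\|\cN_\nu\|_{L^\infty L^1}\lesssim\delta^2\nu$ gives $\|\cN_\nu\|_{L^{3/2}L^2}\lesssim\delta X\nu\br\nu$. Interpolating this, with weight $6\theta$, against the first bound gives the second.

For each quadratic piece $Q$, let $B$ have symbol $\mathfrak q/(i\Phi)$. Omitting conjugations, we have $Q=(\partial_t+iH)A+R$ with
\[
A=B(z_{\nu_1},z_{\nu_2}),\qquad R=-B(\cN_{\nu_1},z_{\nu_2})-B(z_{\nu_1},\cN_{\nu_2}).
\]
Apply Lemma \ref{duh} with the $\tau$ of Lemma \ref{mult}. Summing over the pieces with output $\la$, put
\[
\mathfrak a_\la=\sum\big(\tau^{-1/2}\|A\|_{L^2L^2}+\tau^{1/2}\|Q\|_{L^2L^2}\big),\qquad
\mathfrak r_\la=\sum\|R\|_{L^1L^2}+\|\Delta_\la\cN_3\|_{L^1L^2}.
\]
By \eqref{bern} and \eqref{zp} with $p=8$, a term of $\mathfrak a_\la$ is at most a constant times
\[
\delta X\,\tau^{1/2}\la\mu^{3/8}\,\un{\nu_1}^{7/24}\br{\nu_1}^{-3/8-9\kappa}\br{\nu_2}^{-s_0}.
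\]
For $R$ we use \eqref{bern} and \eqref{Nb} in three cases.
\begin{itemize}
\item Let $\nu_2\le1/2$. Then $\tau\la\sim(\nu_1\nu_2)^{-1}$. Place $z$ in $L^qL^{1/\theta}$ and $\cN$ in $L^{q'}L^2$. This gives $\delta X^2\mu^{3\theta}\nu_1^{-2\theta}$.
\item Let $\nu_1\sim\nu_2\ge1$. Place $z$ in $L^2L^8$ and $\cN$ in $L^2L^2$. This gives $\delta X^2\br\la\la^{3/8}\nu_2^{5/8-s_0}$.
\item Let $\nu_1\ll\nu_2\sim\la$ and $\nu_2\ge1$. Then $B$ has size $\la/\nu_1$. Place $\cN_{\nu_1}$ in $L^1L^\infty$. Place $z_{\nu_1}$ in $L^qL^\infty$ if $\nu_1<1$, where its norm is $O(X\nu_1^{1+\theta})$, and in $L^2L^\infty$ otherwise. This gives $\delta X^2\la^{1-s_0}\big(\nu_1+\un{\nu_1}^\theta\br{\nu_1}^{-9\kappa}\la^{1+\kappa}\big)$.
\end{itemize}
Summing over $\nu_1\lesssim\nu_2\sim\la$ and over $\nu_1\sim\nu_2\gg\la$, we obtain
\begin{equation}\label{ar}
\mathfrak a_\la\lesssim\delta X\un\la^{1/6}\br\la^{1-s_0},\qquad
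\mathfrak r_\la\lesssim\delta X\un\la^\theta\br\la^{2+\kappa-s_0}.
\end{equation}

We now subdivide time, in the spirit of \cite{BC}. Split $I$ into $L\sim\br\la^2$ intervals that carry equal shares of $\mathfrak r_\la$. Apply Duhamel's formula on each and sum in $\ell^2$. By Minkowski's inequality,
\[
\|z_\la\|_{S_\la}\lesssim L^{1/2}\|z_\la\|_{L^\infty L^2}+\mathfrak a_\la+L^{-1/2}\mathfrak r_\la\lesssim\br\la^{-s_1}\big(\|z\|_{L^\infty H^{s_0}}+\delta X\big).
\]
Moreover $\|f(t)-f(t_0)\|_{L^2}\lesssim\sum_\la(\mathfrak a_\la+\mathfrak r_\la)\lesssim\delta X$. The same sum, computed on $[T,\infty)$, tends to zero as $T\to\infty$ by dominated convergence. This gives scattering in $L^2$.

\emph{Setting {\rm(II)}.} By \eqref{qsize} and Lemma \ref{mult}, each bilinear estimate loses at most a factor $\br{\nu_1}^C$. On the other hand, \eqref{zp} holds for $p\ge8$ with an extra factor $\br\nu^{-N_0/3}$. Use $L^2L^8$ in place of $L^2L^6$ in the proof of \eqref{Nb}. This gives the $L^1L^4$ bound directly. The third bound becomes $X^2\un\nu^{7/4}\br\nu^{-N_0/4}$, and the other three are unchanged. For large $N_0$ these gains absorb the loss, so \eqref{ar} holds. Since $2+\kappa-s_0\le-s_1$, no subdivision is needed, and $X\le\|e^{-itH}f(t_0)\|_S+C\delta X$.
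\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $\eps=0$ and $s>5/2$. We use setting (I), with $\kappa$ so small that $s_0\le s$. Let $\la_0$ be a large absolute constant. Put $\delta=A_0\|z_0\|_{H^s}$ with $A_0=A_0(s)$ large, and let $(e_\la)_{\la\ge1}$ be the frequency envelope \eqref{env}. Define
\[
\varpi_\nu=\nu^3\br{\nu x}^{-3-\kappa},\qquad z_\nu^*=(\varpi_\nu*|z_\nu|^2)^{1/2},\qquad
\cG(t,x)=m(t)+\sum_{\nu\ge1}\nu^\kappa z_\nu^*(t,x).
\]

\begin{prop}\label{boot}
Let $z\in C([0,T];H^\infty)$ be a solution such that, for all $\la\ge1$,
\begin{equation}\label{BA}
\|z\|_{L^\infty L^2}\le\delta,\qquad\|z_\la\|_{L^\infty L^2}\le e_\la,\qquad\|\cG z_\la^*\|_{L^2L^2}\le\delta^{1/2}e_\la .
\end{equation}
If $\delta$ is small, then \eqref{BA} holds with all right sides halved.
\end{prop}

In Subsections 3.1--3.3 we assume \eqref{BA}. Thus Proposition \ref{stri} applies, and $\cG\lesssim\delta$ by Bernstein's inequality.

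\subsection{Local energy estimates}
We need several pointwise majorants. Let $\kk_\nu=\nu^3\br{\nu x}^{-20}$ and $\tilde z_\nu=\sum_{\nu'\sim\nu}z_{\nu'}^*$. For $\la\ge1$ put
\begin{gather*}
\Gamma_\la=\sum_{\nu\ge\la}\varpi_\la*|z_\nu|^2,\qquad Z_\la=\tilde z_\la+\Gamma_\la,\qquad
\cB_\la=\tilde z_\la\sum_{\nu\lesssim\la}z_\nu^*+\Gamma_\la,\\
\cE_\la=\cG\tilde z_\la+\Gamma_\la+\sum_{\nu\sim\la}\kk_\la*|\Delta_\nu r_3| .
\end{gather*}
For $\la<1$ put $\cE_\la=\la^{1/2}\cG^2$.

The functions $Z_\la$, $\Gamma_\la$ and $z_\nu^*$ with $\nu\lesssim\la$ are \emph{slowly varying}: translation by $h$ changes them by at most a factor $C\br{\la h}^4$. A multiplier $P$ of size one at frequency $\la$ satisfies $|Pz|\lesssim\tilde z_\la$. By \eqref{elem}, a quadratic expression in $z$ with output frequency $\sim\la\ge1$, all of whose dyadic pieces have size one, is $O(\cB_\la)$.

Since $\varpi_\la\le(\nu/\la)^\kappa\varpi_\nu$ for $\nu\ge\la$, we have $\Gamma_\la\le\la^{-\kappa}\cG\sum_{\nu\ge\la}z_\nu^*$. Together with \eqref{BA} and \eqref{r3}, this gives
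\begin{equation}\label{maj}
\begin{gathered}
\cB_\la\lesssim Z_\la,\qquad\cB_\la+\cG Z_\la\lesssim\cE_\la\quad(\la\ge1),\qquad\sum_\nu\cE_\nu\lesssim\cG^2,\\
\|Z_\la\|_{L^\infty L^2}\lesssim e_\la,\qquad\|\cE_\la\|_{L^\infty L^2}\lesssim\delta e_\la,\qquad\|\cE_\la\|_{L^2L^2}\lesssim\delta^{1/2}e_\la\quad(\la\gg1).
\end{gathered}
\end{equation}
Let $V_\la=\sum_{\nu\le2^{-10}\la}u_\nu$ and $a_{\rm lo}=\sum_{\nu\le2^{-10}}a_\nu$. Since $|u_\nu|\lesssim\br\nu^{-1}z_\nu^*$, we have $|u-V_\la|\lesssim\la^{-1}\cG$. Define
\[
\mathcal L_\la=\partial_t+V_\la\cdot\nabla+\tfrac12\dv V_\la+iH+i\mathcal K,\qquad\mathcal K=\tfrac14(a_{\rm lo}H^3+H^3a_{\rm lo}).
\]

\begin{lem}\label{nf}
Let $P$ be a multiplier of size one supported in $\la/4\le|\xi|\le4\la$.

{\rm(a)} For every $\la$ we have $|(D_t+iH)Pz|\lesssim\cE_\la$.

{\rm(b)} For $\la\ge\la_0$ there is $g$ with spectrum in $\la/8\le|\xi|\le8\la$ such that $|g-Pz|\lesssim\cB_\la$ and $\|Z_\la\,\mathcal L_\la g\|_{L^1L^1}\lesssim\delta e_\la^2$.
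\end{lem}

\begin{proof}
For $\la<1$, \eqref{eqz} bounds the left side of (a) by a constant times
\[
\la m^2+\la\sum_{\nu\ge1}\varpi_\la*|z_\nu|^2\lesssim\la^{1-\kappa}\cG^2 .
\]
For $\la\ge1$, \eqref{eqw} with $c=\sigma=a$ gives $\mathcal L_\la Pz=\mathcal T+iPHr_3$, where
\begin{align*}
\mathcal T={}&\big(V_\la\cdot\nabla Pa-P(u\cdot\nabla a)\big)+i\big(V_\la\cdot\nabla Pb-PH^{-1}(u\cdot\nabla Hb)\big)\\
&+iPH^{-1}|\nabla u|^2+\tfrac12(\dv V_\la)Pz\\
&+P\big(aHb+\tfrac i2H(Ga)^2\big)+i\mathcal KPz .
\end{align*}
Decompose $\mathcal T$ into pieces with inputs $z_{\nu_1}^{\iota_1},z_{\nu_2}^{\iota_2}$, $\nu_1\le\nu_2$. If $\nu_1\gtrsim\la$, every term has size one.

Let $\nu_1\ll\la$. The first two lines have size $\un{\nu_1}$, since the terms containing $u_{\nu_1}\cdot\nabla$ are commutators and $\nabla u_\nu$ is obtained from $b_\nu$ by a multiplier of size $\un\nu$. The third line has size one. If $\nu_1\ll1$ and $\iota_2=+$, then up to terms of size $\nu_1$ it equals
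\[
a_{\nu_1}\big(-\tfrac i2H+\tfrac i2HG+\tfrac i2H^3\big)Pz_{\nu_2},
\]
which vanishes because $H^2=1-G$. Thus all pieces have size one, and those with $\iota_2=+$ have size $\un{\nu_1}$. In particular $|\mathcal T|\lesssim\cB_\la$, and (a) follows.

Let $B$ be obtained from $\mathcal T$ by dividing each symbol by $i\Phi$. The pieces with $\iota_2=-$ and $\nu_1\ll\la$ are elliptic, so by Lemma \ref{mult}(a) all pieces of $B$ have size one. Put $g=Pz-B$.

Consider a term $P_0(g_1g_2)$ of $B$ as in \eqref{elem}, with $g_j=(P_jz)^{\iota_j}$. If $K_0$ is the kernel of $P_0$, then for any function $F$,
\[
V_\la\cdot\nabla P_0F-P_0(u\cdot\nabla F)=\int\nabla K_0(h)\cdot\big(V_\la(x)-u(x-h)\big)F(x-h)\,dh+P_0(F\dv u).
\]
This is $O(\kk_\la*(\cG|F|))$, because $|V_\la(x)-u(x-h)|\lesssim\la^{-1}\br{\la h}^5\cG(x-h)$. We may therefore move the material derivative inside $P_0$. We then use the Leibniz rule and $D_tg_j=-i\iota_jHg_j+O(\cE_{\nu_j})$. The linear terms, together with $iHB$, reproduce $\mathcal T$. The other terms are bounded by
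\[
\kk_\la*\sum_{\nu_1\le\nu_2,\ \nu_2\gtrsim\la}\big(\cE_{\nu_1}\tilde z_{\nu_2}+\tilde z_{\nu_1}\cE_{\nu_2}+\cG\tilde z_{\nu_1}\tilde z_{\nu_2}\big)\lesssim\kk_\la*\sum_{\nu\gtrsim\la}\cG\cE_\nu .
\]
Also $|(\frac12\dv V_\la+i\mathcal K)B|\lesssim\cG\cE_\la$. Since $\kk_\la*Z_\la\lesssim Z_\la$, we conclude from \eqref{maj} and \eqref{r3} that
\[
\|Z_\la\mathcal L_\la g\|_{L^1L^1}\lesssim\|\cG Z_\la\|_{L^2L^2}\sum_{\nu\gtrsim\la}\|\cE_\nu\|_{L^2L^2}+e_\la\|PHr_3\|_{L^1L^2}\lesssim\delta e_\la^2 .\qedhere
\]
\end{proof}

For a symbol $\mathfrak m(\xi,\xi')$ define the density
\[
\rho[\mathfrak m](x)=(2\pi)^{-6}\iint e^{ix\cdot(\xi-\xi')}\mathfrak m(\xi,\xi')\hat z_\la(\xi)\overline{\hat z_\la(\xi')}\,d\xi\,d\xi' .
\]
Let $\mathsf H_\la$ be $H-1$ multiplied by a smooth annular cutoff equal to one on $\la/16\le|\xi|\le16\la$. It has size $\la^{-2}$. Hence
\[
\beta_\la(\xi,\xi')=\int_0^1\nabla\mathsf H_\la\big(\xi'+\vartheta(\xi-\xi')\big)\,d\vartheta
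\]
has size $\la^{-3}$.

\begin{lem}\label{flux}
Let $\la\ge\la_0$ and let $\mathfrak m$ have size one. There are $\rho^\sharp$, $\mathbf j$ and $F$ with
\begin{gather*}
\partial_t\rho^\sharp+\dv\big(V_\la\rho^\sharp+\rho[\mathfrak m\beta_\la]+\mathbf j\big)=F,\\
|\rho^\sharp-\rho[\mathfrak m]|+\la^3|\mathbf j|\lesssim\cB_\la Z_\la,\qquad\|F\|_{L^1L^1}\lesssim\delta e_\la^2 .
\end{gather*}
\end{lem}

\begin{proof}
By Fourier series we may assume $\rho[\mathfrak m]=Pz\,\overline{P'z}$. Let $g,g'$ be given by Lemma \ref{nf}(b). Put $\rho^\sharp=g\bar g'$ and $F=\mathcal L_\la g\,\bar g'+g\overline{\mathcal L_\la g'}$. Then
\[
\partial_t\rho^\sharp+\dv(V_\la\rho^\sharp)+i(Hg\,\bar g'-g\overline{Hg'})+i(\mathcal Kg\,\bar g'-g\overline{\mathcal Kg'})=F .
\]
The third term has symbol $i(\xi-\xi')\cdot\beta_\la$. It is therefore the divergence of $\rho[\mathfrak m\beta_\la]+O(\la^{-3}\cB_\la Z_\la)$.

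In the fourth term we may replace $H^3$ by $H^3-1$, cut off as above, which has size $\la^{-2}$. Let $K(x,y)$ be the resulting real symmetric kernel, and $\Xi(x,y)=K(x,y)g(y)\bar g'(x)$. The term equals
\[
i\int\big(\Xi(x,x-h)-\Xi(x+h,x)\big)dh=-i\dv\int\!\!\int_0^1h\,\Xi(x+\vartheta h,x+\vartheta h-h)\,d\vartheta\,dh .
\]
This flux is $O(\la^{-3}Z_\la^2\sum_{\nu\le1}z_\nu^*)=O(\la^{-3}\cB_\la Z_\la)$.
\end{proof}

Taking $\mathfrak m=1$ and integrating, we get the energy estimate
\begin{equation}\label{en}
\|z_\la(t)\|_{L^2}^2\le\|z_\la(0)\|_{L^2}^2+C\delta e_\la^2,\qquad\la\ge\la_0 .
\end{equation}

\subsection{The displacement of the ions}
In the linearized flow the displacement is $\zeta=-\nabla\Delta^{-1}a$. Put
\[
\zeta^\la=\sum_{\nu\le2^{-10}\la}\zeta_\nu,\qquad Y^\la=x-\zeta^\la,\qquad v^\la=(\partial_t+V_\la\cdot\nabla)Y^\la .
\]

\begin{lem}\label{drift}
Let $1\le\mu\le\la$ and $\ell=\mu^{-1}+|x-y|$. Then $|\nabla\zeta^\la|\lesssim\cG$ and
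\[
|\zeta^\mu(x)-\zeta^\la(y)|\lesssim\ell\big(\cG(x)+\cG(y)\big),\qquad|v^\mu(x)-v^\la(y)|\lesssim\ell\big(\cG(x)+\cG(y)\big)^2 .
\]
\end{lem}

\begin{proof}
We have $\nu|\zeta_\nu|+|\nabla\zeta_\nu|\lesssim z_\nu^*$. For $\nu>2^{-10}/\ell$ we estimate the values at $x$ and $y$ separately. The other frequencies occur in both sums, and $|\zeta_\nu(x)-\zeta_\nu(y)|\lesssim\ell z_\nu^*(x)$. This proves the claims on $\zeta$. The same argument gives
\begin{equation}\label{Vd}
|V_\mu(x)-u(x)|+|V_\la(y)-u(x)|\lesssim\ell\big(\cG(x)+\cG(y)\big).
\end{equation}
Let $P^\nu=\nu\nabla\Delta^{-1}\Delta_\nu$, a real operator of size one. For any real vector $V$,
\[
u_\nu-(\partial_t+V\cdot\nabla)\zeta_\nu=\nu^{-1}\re\,(\partial_t+V\cdot\nabla+iH)P^\nu z ,
\]
and $v^\la$ is the sum of these expressions with $V=V_\la$. By Lemma \ref{nf}(a) each is $O(\nu^{-1}\cE_\nu+\la^{-1}\cG z_\nu^*)$. By \eqref{maj} this suffices for $\nu>2^{-10}/\ell$.

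For the other frequencies, \eqref{Vd} allows us to replace both $V_\mu(x)$ and $V_\la(y)$ by $u(x)$. The difference of the two terms is then the value at $x$ of $\nu^{-1}\re\,(D_t+iH)Pz$, where $P$ has symbol $(1-e^{i(y-x)\cdot\xi})P^\nu(\xi)$ with $y-x$ frozen. This symbol has size $\nu\ell$. So the difference is $O(\ell\cE_\nu(x))$, and we sum using \eqref{maj}.
\end{proof}

\subsection{Interaction Morawetz estimates}
The aim of this subsection is the following bilinear bound.

\begin{lem}\label{bil}
For $1\le\mu\le\la$ we have $\|z_\mu^*z_\la^*\|_{L^2L^2}\lesssim\delta\mu^{-9\kappa}e_\la$.
\end{lem}

\begin{proof}
For $\mu<\la_0$ this follows from $z_\mu^*\lesssim m$. Let $\mu\ge\la_0$. We treat the \emph{separated} case $\la\ge2^5\mu$ and the \emph{diagonal} case $\la=\mu$. In the latter we bound $\|z_\la\|_{L^4L^4}$. Since $\|z_\nu^*\|_{L^4}\lesssim\|z_\nu\|_{L^4}$, H\"older's inequality then covers all $\la<2^5\mu$.

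Let $W(x,y)=z_\mu(x)\overline{z_\la(y)}$. Put $W'=W$ in the separated case and $W'=\mu^{-1}(\nabla_x+\nabla_y)W$ in the diagonal case. Let $\Omega(h)=(R^2+|h|^2)^{1/2}$, where $R\ge R_0/\mu$ and $R_0$ is a large constant. Then
\[
\nabla^2\Omega\ge R^2\Omega^{-3}\,\mathrm{Id},\qquad|\nabla^j\Omega|\lesssim\Omega^{1-j}.
\]
Let $\mathsf M,\mathsf P,\mathsf S$ be the densities of $z_\mu$ with symbols $1,\beta_\mu,\beta_\mu\otimes\beta_\mu$, evaluated at $x$. Let $\tilde{\mathsf M},\tilde{\mathsf P},\tilde{\mathsf S}$ be those of $z_\la$, evaluated at $y$. Summing over repeated indices, set
\[
J=\iint\partial_{jk}\Omega(x-y)\big(\mathsf S_{jk}\tilde{\mathsf M}+\mathsf M\tilde{\mathsf S}_{jk}-2\mathsf P_j\tilde{\mathsf P}_k\big)dx\,dy,\qquad
\|F\|_\Omega^2=\iint\frac{|F(x,y)|^2}{\Omega(x-y)^3}dx\,dy .
\]

\emph{Step 1: positivity.} We show that
\begin{equation}\label{pos}
J\gtrsim\mu^{-6}R^2\|W'\|_\Omega^2 .
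\end{equation}
Translating $x$ or $y$ by $h$ changes $\Omega(x-y)$ by at most a factor $C\br{\mu h}$. Hence multipliers of size one at the frequencies of $W$ are bounded for $\|\cdot\|_\Omega$, uniformly in $R$.

View $J$ as a quadratic form in $W$. Let $(\xi,-\eta)$ and $(\xi',-\eta')$ be the frequencies of the two copies of $W$. By translation invariance $\xi-\xi'=\eta-\eta'=:l$. Put
\[
\cV(\xi,\eta)=\nabla\mathsf H_\mu(\xi)-\nabla\mathsf H_\la(\eta),\qquad\gamma(\vartheta)=\cV(\xi'+\vartheta l,\eta'+\vartheta l).
\]
The symbol paired with $\nabla^2\Omega$ is $(\int_0^1\gamma)^{\otimes2}$. We have
\begin{gather*}
\int_0^1\gamma=\frac{\gamma(0)+\gamma(1)}2-\frac12\int_0^1\vartheta(1-\vartheta)\gamma'',\\
\Big(\frac{\gamma(0)+\gamma(1)}2\Big)^{\otimes2}=\operatorname{sym}\big(\gamma(0)\otimes\gamma(1)\big)+\frac14\Big(\int_0^1\gamma'\Big)^{\otimes2}.
\end{gather*}
So the symbol is $\operatorname{sym}(\gamma(0)\otimes\gamma(1))$ plus remainders, each a product of two components of $l$ and a symbol of size $\mu^{-8}$. The factors of $l$ act as derivatives on $\Omega$. In the diagonal case each of $\gamma,\gamma',\gamma''$ contains a factor $(\xi-\eta)/\mu=(\xi'-\eta')/\mu$, and these factors turn both copies of $W$ into $W'$. As $|\nabla^4\Omega|\lesssim\Omega^{-3}$, a Fourier series expansion gives in both cases
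\[
J=\iint\partial_{jk}\Omega\;\cV_jW\,\overline{\cV_kW}+O\big(\mu^{-8}\|W'\|_\Omega^2\big)\ge R^2\|\cV W\|_\Omega^2-C\mu^{-8}\|W'\|_\Omega^2 .
\]

In the separated case $|\cV|\sim\mu^{-3}$ near the spectrum of $W$. For the diagonal case, note that $\nabla H(\xi)=\br\xi^{-3}\xi/|\xi|$ is injective with invertible differential, uniformly on dyadic annuli after rescaling. Therefore $(\xi-\eta)/\mu=\mu^3\mathcal M\cV$ for a matrix symbol $\mathcal M$ of size one. Indeed, near $\xi=\eta$ we invert the averaged Hessian, and elsewhere $|\cV|\sim\mu^{-3}$. In both cases we obtain $\|W'\|_\Omega\lesssim\mu^3\|\cV W\|_\Omega$. Thus \eqref{pos} holds if $R_0$ is large.

\emph{Step 2: the functional.} With the corrected densities of Lemma \ref{flux}, let
\[
\mathcal I(t)=\re\iint\nabla\Omega\big(Y^\mu(x)-Y^\la(y)\big)\cdot\big(\mathsf P^\sharp\tilde{\mathsf M}^\sharp-\mathsf M^\sharp\tilde{\mathsf P}^\sharp\big)dx\,dy .
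\]
Then $|\mathcal I|\lesssim\mu^{-3}e_\mu^2e_\la^2$. By Lemma \ref{drift} and $\cG\lesssim\delta$, we have $\Omega(Y^\mu(x)-Y^\la(y))\sim\Omega(x-y)\gtrsim\ell$. Differentiate $\mathcal I$ using Lemma \ref{flux} and integrate by parts. The result is $J$ plus errors of three kinds.

The source terms $F$ contribute $O(\mu^{-3}e_\mu^2e_\la^2)$ in $L^1_t$.

The material derivatives of the weight produce $\nabla^2\Omega\cdot(v^\mu(x)-v^\la(y))$, which is $O(\cG(x)^2+\cG(y)^2)$ by Lemma \ref{drift}. This multiplies a quantity bounded by $\mu^{-3}Z_\mu(x)^2Z_\la(y)^2$. By \eqref{maj} the contribution is again $O(\mu^{-3}e_\mu^2e_\la^2)$ in $L^1_t$.

The flux terms become $J$ when we drop $\mathbf j$, replace $\rho^\sharp$ by $\rho$, and replace $Y^\mu,Y^\la$ by the identity. By Lemmas \ref{flux} and \ref{drift}, the error is at most a constant times
\[
\mu^{-6}\iint\big(\cE_\mu(x)Z_\la(y)+Z_\mu(x)\cE_\la(y)\big)\frac{Z_\mu(x)Z_\la(y)}{\Omega(x-y)}\,dx\,dy .
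\]
By Cauchy--Schwarz its time integral is bounded by
\[
\mu^{-6}e_\mu e_\la^2\,\Big\|\sup_y\big\|\Omega(\cdot-y)^{-1}Z_\mu\big\|_{L^2}\Big\|_{L^2_t}.
\]
H\"older's inequality in Lorentz spaces gives $\sup_y\||\cdot-y|^{-1}z_\nu\|_{L^2}\lesssim\|z_\nu\|_{L^{6,2}}$. By Fubini's theorem the left side may be replaced by the same expression for $z_\nu^*$. For $\Gamma_\mu$ we use $\Omega^{-1}\le\mu$. By \eqref{S1} and \eqref{maj}, the last norm is then $O(\delta\mu^{2-s_1}+\mu e_\mu)=O(\delta\mu^{3+\kappa-s_0})$.

Recall that $e_\mu\lesssim\delta\mu^{-s_0}$ and $2s_0=5+20\kappa$. We have shown $\int_0^TJ\,dt\lesssim\delta^2\mu^{-8-19\kappa}e_\la^2$. By \eqref{pos},
\begin{equation}\label{mor}
R^2\int_0^T\|W'\|_\Omega^2\,dt\lesssim\delta^2\mu^{-2-19\kappa}e_\la^2\qquad\text{for all }R\ge R_0/\mu .
\end{equation}

\emph{Step 3: conclusion.} In the separated case take $R=R_0/\mu$. Since $\varpi_\mu*\varpi_\la\lesssim\varpi_\mu\lesssim\Omega^{-3}$, we have $\|z_\mu^*z_\la^*\|_{L^2}\lesssim\|W\|_\Omega$, and the claim follows.

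In the diagonal case,
\[
\|z_\la\|_{L^4}^4=(2\pi)^{-9}\iiint\hat z_\la(\xi)\overline{\hat z_\la(\xi-k)}\,\overline{\hat z_\la(\xi-l)}\hat z_\la(\xi-k-l)\,d\xi\,dk\,dl .
\]
By the symmetry in $k$ and $l$, we may insert the factor $2(|k|^2+\la^{-2})/(|k|^2+|l|^2+2\la^{-2})$. Let $\widetilde W(k,h)$ be the Fourier transform of $x\mapsto W(x,x-h)$. We get
\begin{align*}
\|z_\la\|_{L^4}^4&=C\iint(|k|^2+\la^{-2})\frac{e^{-|h|\sqrt{|k|^2+2\la^{-2}}}}{|h|}|\widetilde W(k,h)|^2dk\,dh\\
&\lesssim\iint\frac{e^{-|x-y|/\la}}{|x-y|}\big(\la^2|W'|^2+\la^{-2}|W|^2\big)dx\,dy .
\end{align*}
In the term with $W'$, apply \eqref{mor} on each dyadic shell $R\le|x-y|\le2R$ with $R\ge R_0/\la$. The sum costs a factor $\log\la$. On $|x-y|\le R_0/\la$ the singularity is harmless, because $|W'|^2\lesssim\kk_\la*_y|W'|^2$. By Young's inequality the term with $W$ is $O(\la^{-1}\|z_\la\|_{L^6}^2\|z_\la\|_{L^2}^2)$. Using \eqref{zp} we obtain $\|z_\la\|_{L^4L^4}^4\lesssim\delta^2\la^{-18\kappa}e_\la^2$, as required.
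\end{proof}

\subsection{Well-posedness and scattering}
By Lemma \ref{bil} and \eqref{S1},
\[
\|\cG z_\la^*\|_{L^2L^2}\lesssim\delta e_\la+\sum_{1\le\nu\le\la}\delta\nu^{-8\kappa}e_\la+\sum_{\nu>\la}\delta\nu^\kappa\la^{-9\kappa}e_\nu\lesssim\delta e_\la .
\]
This improves the third bound in \eqref{BA}. For $\la\ge\la_0$, \eqref{en} improves the second. Finally \eqref{S1} gives $\|z\|_{L^\infty L^2}\le\delta/A_0+C\delta^2$. For large $A_0$ and small $\delta$ this improves the remaining bounds. Proposition \ref{boot} is proved.

The frequency truncations of $z_0$ lie in $H^\infty$ and admit the same $\delta$ and the same envelope. By Proposition \ref{boot}, continuity and the local theory, their solutions are global and satisfy \eqref{BA}. They converge in $C([0,T];L^2)$ for every $T$, hence in $C([0,T];H^s)$ by the common envelope. The limit is the required solution. It scatters in $L^2$ by Proposition \ref{stri}, and the bound $\|f_\la(t)\|_{L^2}\le e_\la$ upgrades this to $H^s$. This proves (i).

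\subsection{Instability below $5/2$}
Let $3/2<s<5/2$. Choose $\chi\in C_c^\infty(0,\infty)$ with $\chi(y)=\sqrt y$ on $[1,2]$. For large $\la$ take
\[
n_0=1,\qquad u_0=\alpha\chi(\la|x|)\,x,\qquad\alpha=\eta'\la^{3/2-s}.
\]
Here $\eta'$ is a small fixed multiple of $\eta$, so that $\|z_0\|_{H^s}\le\eta$. As $\la\to\infty$ we have $\alpha\to0$ and $\alpha\la\to\infty$.

Suppose that $\|z(t)\|_{H^s}<1/\eta$ throughout the lifespan. The energy
\[
\int\tfrac12n|u|^2+\tfrac12|\nabla\phi|^2+(\phi-1)e^\phi+1
\]
is conserved. As long as $|a|\le1/2$, it gives
\begin{equation}\label{cons}
\|u\|_{L^2}+\|\phi\|_{H^1}+\|a\|_{H^{-1}}\lesssim\alpha\la^{-5/2}.
\end{equation}
By interpolation and continuity, $z$ stays $o(1)$ in $H^{s'}$ for $3/2<s'<s$. So the solution is global, smooth and radial.

Consider the particle that starts at radius $\rho\in[1/\la,2/\la]$, and let $R=\rho(1+\varrho)$ be its radius at time $t$. Gauss's law and conservation of mass give
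\[
\ddot R=\frac{\rho^3-R^3}{3R^2}-\frac1{4\pi R^2}\int_{|x|<R}(e^\phi-1)\,dx .
\]
The integral is $O(R^{5/2}\|\phi\|_{L^6})$. Thus, while $\varrho$ is small,
\[
\ddot\varrho=\tfrac13\big((1+\varrho)^{-2}-1-\varrho\big)+O(\alpha\la^{-2}),\qquad\varrho(0)=0,\quad\dot\varrho(0)=\alpha\sqrt{\la\rho}.
\]
The unperturbed force is $-\varrho+\varrho^2-\frac43\varrho^3+O(\varrho^4)$. Its orbit of energy $A^2/2$ has frequency $1+(\frac12-\frac5{12})A^2+O(A^3)$, by the Lindstedt expansion. In the corresponding amplitude and angle variables, $\dot\varrho=A\cos\vartheta+O(A^2)$ and, while $A\sim\alpha$,
\[
\dot A=O(\alpha\la^{-2}),\qquad\dot\vartheta=1+A^2/12+O(\alpha^3+\la^{-2}).
\]

Fix a large number $L$ and put $T=12L\alpha^{-2}$. Then $T\la^{-2}\to0$. Uniformly in $\rho$ we obtain $A=\alpha(\sqrt{\la\rho}+o(1))$ on $[0,T]$ and $\vartheta(T)=T+L\la\rho+o(1)$. So at time $T$ the radial velocity at radius $\rho(1+o(1))$ is
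\[
\alpha\rho\sqrt{\la\rho}\,\big(\cos(T+L\la\rho)+o(1)\big).
\]
Its total variation over radii $\sim1/\la$ is $\gtrsim L\alpha/\la$. By Cauchy--Schwarz, $\|\nabla u(T)\|_{L^2}\gtrsim L\alpha\la^{-3/2}$. Interpolation with \eqref{cons} gives $\|u(T)\|_{\dot H^{s+1}}\gtrsim L^{s+1}\eta'$, with a constant independent of $L$. Choosing $L$ large and then $\la$ large, we reach a contradiction. This proves (ii). \qed

\section{Proof of Theorem \ref{thm2}}

We use setting (II). Let $\delta=A_0\|z_0\|_{H^N}$, and let $e_\la$ be the envelope \eqref{env} with $s=N$.

\begin{prop}\label{boot2}
Let $z\in C([0,T];H^\infty)$ be a solution with $\|z\|_{L^\infty L^2}\le\delta$ and $\|z_\la\|_{L^\infty L^2}\le e_\la$ for all $\la\ge1$. If $\delta$ is small, independently of $\eps$, then these bounds hold with right sides halved.
\end{prop}

\begin{proof}
As in Subsection 3.4, \eqref{S1} handles the $L^2$ norm and the frequencies $\la<\la_0$. Let $\la\ge\la_0$. Write $\sigma=\sigma_1a+O(a^2)$ and $a-c=c_2a^2+O(a^3)$. Let $\sigma^\la=\sum_{\nu\le2^{-10}\la}\Delta_\nu\sigma$ and $\varkappa=\frac12E(2c_2-\sigma_1-G)$. With $V_\la$ and $a_{\rm lo}$ as in Section 3, the operator
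\[
\mathcal A=V_\la\cdot\nabla+\tfrac12\dv V_\la+\tfrac i2(\sigma^\la H+H\sigma^\la)+\tfrac i2(a_{\rm lo}\varkappa+\varkappa a_{\rm lo})
\]
is skew-symmetric. At frequency $\sim\la$ it differs from $\mathcal A_0=V_\la\cdot\nabla+i\sigma^\la H$ by an operator of norm $O(m)$ on $L^2$. We claim that
\begin{equation}\label{para}
(\partial_t+iH+\mathcal A)w_\la=\mathcal T+O_{L^2}(m^2e_\la),
\end{equation}
where $\mathcal T$ is a sum of bilinear pieces with inputs $z_{\nu_1}^{\iota_1},w_{\nu_2}^{\iota_2}$, $\nu_1\le\nu_2$. The pieces have size $\br{\nu_1}^2$, and size $\un{\nu_1}\br{\nu_1}^2$ when $\iota_2=+$.

To see this, decompose the products in \eqref{eqw}. For $\nu_1\gtrsim\la$ the claimed size is immediate. For $\nu_1\ll\la$, moving the low frequency factor across a multiplier at frequency $\la$ gains $\nu_1/\la$. Terms in which that factor is differentiated already have the claimed size, because $H^{-1}\nabla u$ is of order zero in $b$. So, up to terms of size $\un{\nu_1}\br{\nu_1}^2$, the right side of \eqref{eqw} contributes
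\[
-u_{\nu_1}\cdot\nabla w_\la-i\sigma_{\nu_1}Hw_\la+ia_{\nu_1}E(\sigma_1-2c_2+G)c_\la ,\qquad\text{where }\sigma_{\nu_1}=\Delta_{\nu_1}\sigma .
\]
The first two terms cancel against $\mathcal Aw_\la$. The third equals $-ia_{\nu_1}\varkappa(w_\la+\bar w_\la)$ and has size one. For $\nu_1\ll1$ its part containing $w_\la$ also cancels against $\mathcal Aw_\la$. No remaining term loses a derivative on the high frequency factor. We may therefore replace $\sigma$, $c$, $r$ and $a-c$ by their leading parts, and interchange $z$ and $w$. By \eqref{moser} the error is $O(m^2e_\la)$. This proves \eqref{para}.

Let $B$ be obtained from $\mathcal T$ by dividing each symbol by $i\Phi$. By Lemma \ref{mult}(a) its pieces have size $\br{\nu_1}^C$. If $\nu_1\ll\la$ and $\iota_2=-$, they have size $\br{\nu_1}^C/H(\la)$. For large $N_0$ we get $\|B(z,w)\|_{L^2}\lesssim me_\la$. Omitting conjugations,
\[
(\partial_t+iH+\mathcal A)B(z,w)=\mathcal T+B(\cN,w)+\big[\mathcal AB(z,w)+B(z,(\partial_t+iH)w)\big].
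\]
The second term is $O(m^2e_\la)$ in $L^2$, since $\sum_\nu\br\nu^C\|\cN_\nu\|_{L^\infty}\lesssim m^2$. The same bound holds for the pieces of the bracket with $\nu_1\gtrsim\la$, where $m$ absorbs the lost derivative.

For $\nu_1\ll\la$ we may replace $\mathcal A$ by $\mathcal A_0$ and $(\partial_t+iH)w_{\nu_2}$ by $-\mathcal A_0w_{\nu_2}$. If $\iota_2=+$, what remains is the commutator of $\mathcal A_0$ with $B(z_{\nu_1},\cdot)$. Commuting $B(z_{\nu_1},\cdot)$ with $V_\la$ or $\sigma^\la$ gains a factor $m/\la$. Commuting it with $\nabla$ or $H$ costs only a factor $\nu_1$. So the commutator has norm $O(m\br{\nu_1}^{C+1}\|z_{\nu_1}\|_{L^\infty})$. If $\iota_2=-$, the transport terms still form a commutator, and the terms with $\sigma^\la H$ are compensated by the factor $1/H(\la)$. Hence the bracket is $O(m^2e_\la)$ as well.

It follows that $\frac d{dt}\|w_\la-B(z,w)\|_{L^2}\lesssim m^2e_\la$. Also $\|w_\la-z_\la\|_{L^2}\lesssim me_\la$ by \eqref{moser}. Since $\|m\|_{L^2\cap L^\infty}\lesssim\delta$,
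\[
\|z_\la(t)\|_{L^2}\le\|z_\la(0)\|_{L^2}+C\delta e_\la\le e_\la/2 .\qedhere
\]
\end{proof}

Global existence and scattering in $H^N$ now follow as in Subsection 3.4. This proves Theorem \ref{thm2}. \qed

\section{Proof of Theorem \ref{thm3}}

\subsection{The linearized equation}
If $(\partial_t+iH-\cN'(z))v=F$ and $k+7\le N$, then
\begin{equation}\label{lin}
\|v(t)\|_{H^k}\lesssim e^{C\int_0^tm_{k+5}}\Big(\|v(0)\|_{H^k}+\int_0^t\|F\|_{H^k}\Big).
\end{equation}
Indeed, the corresponding variation of $w$ is $\tilde v=c'(a)\re v+i\im v$. It satisfies
\[
\|(\partial_t+iH+u\cdot\nabla+i\sigma H)\tilde v\|_{H^k}\lesssim m_{k+5}\|v\|_{H^k}+\|F\|_{H^k}.
\]
At high frequencies this follows by linearizing \eqref{eqw} and commuting as in the proof of \eqref{para}. At bounded frequencies it follows from \eqref{eqz}. The operator $u\cdot\nabla+i\sigma H$ is skew-symmetric on $H^k$ up to an operator of norm $O(m_{k+5})$. Gronwall's inequality gives \eqref{lin}.

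For $\vartheta\in[0,1]$, let $z$ be the solution with parameter $\vartheta\eps$ and datum $z_0^0+\vartheta(z_0^\eps-z_0^0)$, and let $f$ be its profile. A dot now denotes differentiation of an operator with respect to the parameter. The symbols $H$ and $U^{\pm1}$ are smooth in the parameter on $[0,1]$, and their derivatives grow polynomially in $\xi$. The same energy estimate, applied to difference quotients, shows that $f$ is $C^1$ in $\vartheta$ on bounded time intervals, with a fixed loss of derivatives. The function $v=e^{-itH}\partial_\vartheta f=\partial_\vartheta z+i\eps t\dot Hz$ satisfies $v(0)=z_0^\eps-z_0^0$ and
\begin{equation}\label{eqv}
(\partial_t+iH-\cN'(z))v=\eps\dot\cN(z)+\eps t\big(i\dot H\cN(z)-\cN'(z)(i\dot Hz)\big).
\end{equation}

\subsection{Convergence without localization}
By \eqref{lin} and \eqref{eqv},
\[
\sup_{t\le T}\|f^\eps(t)-f^0(t)\|_{L^2}\le C_T\big(\eps+\|z_0^\eps-z_0^0\|_{L^2}\big).
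\]
By interpolation, $f^\eps(T)\to f^0(T)$ in $H^{N_0/2}$. Let $\hat g\in C_c^\infty(\R^3\setminus\{0\})$. Proposition \ref{stri} in setting (II), applied on $[T,\infty)$, gives
\[
\sup_{t\ge T}\|f^\eps(t)-f^\eps(T)\|_{L^2}\lesssim\|f^\eps(T)-g\|_{H^{N_0/2}}+\|e^{-itH_\eps}g\|_{S([T,\infty))}.
\]
By Lemma \ref{disp}, the last term tends to zero as $T\to\infty$, uniformly in $\eps$. Choose $g$ close to $\lim_{t\to\infty}f^0(t)$, then $T$ large, and then $\eps$ small. We obtain $\sup_t\|f^\eps(t)-f^0(t)\|_{L^2}\to0$.

Interpolation gives the convergence in $H^k$ for $k<N$. If the data converge in $H^N$, the tails $\sum_{\la>L}\la^{2N}e_\la^2$ of their envelopes are uniformly small for large $L$ and small $\eps$. This gives the convergence in $H^N$ and proves (i).

\subsection{Decay for integrable data}
Fix $8<p<p_*'$ and let $\gamma=\frac43(1-\frac2p)>1$. Put $\|g\|_*=\sup_\nu\br\nu^K\|g_\nu\|_{L^p}$. Here $K-k$ is a large absolute constant, and $N$ is large in terms of $K$, $p$ and $p_*$. Note that $m_{K-1}\lesssim\|z\|_*$. The next lemma follows the scheme of \cite{GP}.

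\begin{lem}\label{decay}
If $\|z_0\|_{H^N\cap L^{p_*}}\le\delta$ with $\delta$ small, then $\|z(t)\|_*\lesssim\delta\br t^{-\gamma}$.
\end{lem}

\begin{proof}
Let $D=\sup_{t\le T}\br t^\gamma\|z(t)\|_*$. It suffices to show that $D\le1$ implies $D\lesssim\delta$. By \eqref{eqz} and the tame estimates, $\|\Lambda^{-1}\cN\|_{H^{N-1}}\lesssim\delta\br t^{-\gamma}$. Since $L^{p_*}\cap L^2\subset\dot H^{-1}$, it follows that $\|z\|_{\dot H^{-1}}\lesssim\delta$.

Let $B$ be the sum of the operators with symbols $\mathfrak q/(i\Phi)$. Then
\[
z=e^{-itH}\big(z_0-B(z_0,z_0)\big)+B(z,z)+\int_0^te^{-i(t-t')H}\big(\cN_3-B(\cN,z)-B(z,\cN)\big)dt' .
\]
By Lemma \ref{disp}, $\|e^{-itH}g\|_*\lesssim\br t^{-\gamma}\|g\|_{W^{K+7,p'}}$. By interpolation, $\|z_0\|_{W^{K+7,p'}}\lesssim\delta$. The tame estimates give $\|\cN_3\|_{W^{K+7,p'}}\lesssim\delta^2m_0$. Since $\la\Theta\tau\lesssim\br{\nu_2}^C(\nu_1\nu_2)^{-1}$, Lemma \ref{mult} bounds each piece of $B(g,g')$ in $L^{p'}$ by
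\[
C\br{\nu_2}^C\nu_1^{3/p}\|\Lambda^{-1}g_{\nu_1}\|_{L^2}\|\Lambda^{-1}g'_{\nu_2}\|_{L^2}.
\]
These bounds are summable. Hence all terms other than $B(z,z)$ are $O(\delta\br t^{-\gamma})$ in $\|\cdot\|_*$.

We bound the pieces of $B(z,z)$ in $L^p$. If $\nu_2\le1$, Bernstein's inequality and \eqref{bern} give
\[
\la^{\frac32-\frac3p}\nu_1^{\frac3p}(\nu_1\nu_2)^{-1}\|z_{\nu_1}\|_{L^2}\|z_{\nu_2}\|_{L^p}\lesssim\nu_1^{\frac3p}\nu_2^{\frac12-\frac3p}\delta\br t^{-\gamma}.
\]
If $\nu_2>1$, Lemma \ref{mult}(a) gives
\[
\nu_2^C\nu_1^{-1}\|z_{\nu_1}\|_{L^\infty}\|z_{\nu_2}\|_{L^p}\lesssim\nu_2^C\nu_1^{-1}\big(\nu_1^{5/2}\delta\br t^{-\gamma}\big)^{1/2}\big(\nu_2^{2-N}\delta\br t^{-\gamma}\big)^{1/2}.
\]
Both bounds are summable with the weight $\br\la^K$.
\end{proof}

\subsection{The optimal rate}
The quadratic part of the last bracket in \eqref{eqv} has symbol $i\dot\Phi\mathfrak q$. We have
\[
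\dot H=\frac{|\xi|}{2U}=\frac{H+\tilde H}{2(1+\vartheta\eps)},\qquad\text{where now }\tilde H=\frac{|\xi|^3}{U\br\xi^2}.
\]
Hence $2(1+\vartheta\eps)\dot\Phi/\Phi=1+\tilde\Phi/\Phi$, where $\tilde\Phi$ is formed from $\tilde H$ as $\Phi$ is from $H$. On an elliptic piece, $\tilde\Phi/\Phi$ has size $\br M^C$. On the other pieces, $\tilde\Phi$ has size $\mu M^2\br M^C$, which cancels the factor $\tau$ in Lemma \ref{mult}. By \eqref{qsize} and \eqref{bern}, the operator $\tilde B$ with symbol $\mathfrak q\dot\Phi/\Phi$ therefore satisfies
\[
\|\tilde B(g,g')\|_{H^{k+2}}+\|\tilde B(g',g)\|_{H^{k+2}}\lesssim\|g\|_*\|g'\|_{H^K}.
\]

Let $v_1=v-\eps t\tilde B(z,z)$. By \eqref{eqv},
\begin{align*}
(\partial_t+iH-\cN'(z))v_1={}&\eps\big(\dot\cN(z)-\tilde B(z,z)\big)+\eps t\big(i\dot H\cN_3(z)-\cN_3'(z)(i\dot Hz)\big)\\
&+\eps t\big(\cN'(z)\tilde B(z,z)-\tilde B(\cN,z)-\tilde B(z,\cN)\big).
\end{align*}
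Every term with a factor $t$ is at least cubic. The $H^k$ norm of the right side is $O(\eps\|z\|_*+\eps t\|z\|_*^2)$. By Lemma \ref{decay} this is $O(\eps\br t^{-\gamma}+\eps\br t^{1-2\gamma})$, which is integrable in time. Also $m_{k+5}$ is integrable and $t\|\tilde B(z,z)\|_{H^k}\lesssim1$. Thus \eqref{lin} gives
\[
\sup_t\|\partial_\vartheta f\|_{H^k}=\sup_t\|v\|_{H^k}\lesssim\eps+\|z_0^\eps-z_0^0\|_{H^k}.
\]
Integration in $\vartheta$ proves (ii).

Under the hypotheses of (iii), \eqref{eqv} shows that $\partial_\eps f^\eps(t)|_{\eps=0}=t\dot\cN(z_0^0)+O(t^2)$ in $L^2$ as $t\to0$. At $\eps=0$ we have $\dot U=\frac12(1-\Delta)U$. Hence, by \eqref{eqz},
\[
\re\dot\cN(z_0^0)=-\tfrac12\dv\big((n_0^0-1)(1-\Delta)u_0^0\big)\neq0 .
\]
So $\partial_\eps f^\eps(t)|_{\eps=0}\ne0$ for some $t>0$. This proves (iii). \qed

\section{Appendix}

\subsection{Frequency envelopes}
We use the device of Tao \cite{T}. Given $z_0\in H^s$ and $\delta\ge\|z_0\|_{H^s}$, put
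\begin{equation}\label{env}
e_\la=\la^{-s}\Big(\delta\la^{-\kappa}+4\sum_{\nu\ge1}\min\big(\tfrac\nu\la,\tfrac\la\nu\big)^\kappa\nu^s\|\Delta_\nu z_0\|_{L^2}\Big),\qquad\la\ge1 .
\end{equation}
Then $\|\Delta_\la z_0\|_{L^2}\le e_\la/4$ and $\sum\la^{2s}e_\la^2\lesssim\delta^2$. Moreover $\la^se_\la$ changes by at most a factor $2^\kappa$ when $\la$ is doubled.

\subsection{Product and composition laws}
We use the usual tame estimates for products and compositions \cite[Chapter 2]{BCD}. Their paraproduct proofs apply equally to the Besov-type norm $\delta^{-1}\|g\|_{L^2}+\sup_{\la\ge1}\|g_\la\|_{L^2}/e_\la$. The kernel of $G$ is integrable. So, for small $a$, the contraction principle applied to $\phi=Ga-G(e^\phi-1-\phi)$ bounds $\phi$ by $Ga$ in this norm, in $H^{s+1}$, and in each $W^{j,p}$. Also
\[
r_3=\big(e^\phi-1-\phi-\tfrac12\phi^2\big)-\tfrac12(\phi+Ga)\,Gr .
\]
Hence $\|r_3\|_{L^p}\lesssim\|Ga\|_{L^\infty}\|Ga\|_{L^{2p}}^2$ and $\|r_3\|_{H^{s+1}}\lesssim m^2\|a\|_{H^s}$. Under \eqref{BA} this gives
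\begin{equation}\label{r3}
\|\Delta_\la r_3\|_{L^2}\lesssim m^2e_\la,\qquad\sum_{\nu\gtrsim1}\|\Delta_\nu r_3\|_{L^\infty}\lesssim\|r_3\|_{W^{1,\infty}}\lesssim m^3 .
\end{equation}
Under the hypotheses of Proposition \ref{boot2}, \eqref{r3} holds as well. Moreover, for smooth $F$ vanishing to order $j\ge1$ at zero,
\begin{equation}\label{moser}
\|\Delta_\la F(a)\|_{L^2}\lesssim m^{j-1}e_\la,\qquad\|F(a)\|_{W^{l,\infty}}\lesssim m^j\quad(l\le N_0/4).
\end{equation}

\subsection{Local theory}
For $\eps=0$, $s>3/2$ and $\inf n_0>0$, data $(n_0-1,u_0)\in H^s\times H^{s+1}$ give a unique local solution, continuous in time with values in this space \cite{LLS}. For $\eps>0$ the system is symmetric hyperbolic with a nonlocal term of lower order, and the same holds for small data in $H^s\times H^s$, $s>5/2$ \cite{K}. By the standard energy estimates, small solutions continue, and keep any higher regularity, as long as these norms stay small. For $s>5/2$, on bounded time intervals, the $L^2$ distance between two such solutions $z$ is controlled by its initial value.

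\begin{thebibliography}{99}

\bibitem{BC} H. Bahouri and J.-Y. Chemin, \'Equations d'ondes quasilin\'eaires et estimations de Strichartz, {\it Amer. J. Math.}, {\bf 121}, 1337--1377 (1999).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Springer (2011).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$, {\it Comm. Pure Appl. Math.}, {\bf 57}, 987--1014 (2004).

\bibitem{D} J. M. Dawson, Nonlinear electron oscillations in a cold plasma, {\it Phys. Rev.}, {\bf 113}, 383--387 (1959).

\bibitem{EJW} L. Ertzbischoff, C. Jurja and K. Widmayer, Global dynamics in the 3D pressureless Euler--Poisson system for ions, arXiv:2606.19177 (2026).

\bibitem{G} Y. Guo, Smooth irrotational flows in the large to the Euler--Poisson system in $\R^{3+1}$, {\it Comm. Math. Phys.}, {\bf 195}, 249--265 (1998).

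\bibitem{GP} Y. Guo and B. Pausader, Global smooth ion dynamics in the Euler--Poisson system, {\it Comm. Math. Phys.}, {\bf 303}, 89--125 (2011).

\bibitem{GNT} S. Gustafson, K. Nakanishi and T.-P. Tsai, Scattering theory for the Gross--Pitaevskii equation in three dimensions, {\it Commun. Contemp. Math.}, {\bf 11}, 657--707 (2009).

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, {\bf 26}, 917--941 (2009).

\bibitem{HY} F. Hou and H. Yin, Long time solutions of quasilinear Klein--Gordon equations with small weakly decaying initial data, arXiv:2302.10384 (2023).

\bibitem{IPT} M. Ifrim, B. Pineau and D. Tataru, Global solutions for cubic quasilinear ultrahyperbolic Schr\"odinger flows, arXiv:2504.06230 (2025).

\bibitem{IT} M. Ifrim and D. Tataru, Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions, arXiv:2404.09970 (2024).

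\bibitem{K} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, {\it Arch. Ration. Mech. Anal.}, {\bf 58}, 181--205 (1975).

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, {\it Amer. J. Math.}, {\bf 120}, 955--980 (1998).

\bibitem{LLS} D. Lannes, F. Linares and J.-C. Saut, The Cauchy problem for the Euler--Poisson system and derivation of the Zakharov--Kuznetsov equation, in {\it Studies in Phase Space Analysis with Applications to PDEs}, Birkh\"auser (2013); arXiv:1205.5080.

\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, {\it Ann. Sci. \'Ec. Norm. Sup\'er.}, {\bf 42}, 261--290 (2009).

\bibitem{Sch} T. Schottdorf, Global existence without decay for quadratic Klein--Gordon equations, arXiv:1209.1518 (2012).

\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, {\it Comm. Pure Appl. Math.}, {\bf 38}, 685--696 (1985).

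\bibitem{Sid} T. Sideris, Formation of singularities in three-dimensional compressible fluids, {\it Comm. Math. Phys.}, {\bf 101}, 475--485 (1985).

\bibitem{Song} Z. Song, High Mach number limit for the 3D Euler--Poisson equations of ion dynamics, arXiv preprint (June 2026).

\bibitem{T} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, {\it Int. Math. Res. Not.}, no. 6, 299--328 (2001).

\bibitem{Z} F. Zheng, Long-term regularity of 3D gravity water waves, {\it Comm. Pure Appl. Math.}, {\bf 75}, 1074--1180 (2022).

\end{thebibliography}
\end{document}
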